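# The Query Complexity of Local Search on the Grid in Any Number of Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the randomized query complexity of finding a local minimum on the grid $[n]^d$ in $k$ rounds, for every $d\ge2$ and every $k$, up to constant factors depending only on $d$. For $k=n^\alpha$ with $0<\alpha<d/2$, the answer is $\Theta(n^{2-\alpha/3})$ in three dimensions and $\Theta(n^{3-\alpha/2})$ in four. This closes the gaps left by Brânzei and Li. In the plane the answer is $\Theta(n/(\log n)^{1/4})$, both with polynomially many rounds and with no round limit. Thus randomization asymptotically beats the classical $O(n)$ divide-and-conquer algorithm. Our planar algorithm is analysed using Jones's travelling salesman theorem.

## 1 Introduction

Many optimization heuristics improve a candidate solution by small changes until no change helps. The query model asks how many evaluations of the objective are needed to reach such a point, by any method.

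There are two classical algorithms on the grid $[n]^d$. Aldous [2] samples random vertices and descends from the best one, using $O(n^{d/2})$ queries. Llewellyn, Tovey and Trick [11] repeatedly query a separating wall and discard one side, using $O(n^{d-1})$ queries.

**Local search in rounds.** Descent is sequential, whereas a whole wall can be queried at once. Brânzei and Li [5] studied this trade-off by allowing only $k$ batches of queries. They found the complexity for constant $k$, and for polynomial $k$ when $d\ge5$. For polynomial $k$ their bounds differ by a logarithmic factor when $d=4$ and by a power of $n$ when $d=3$. We give one tight formula for all $k$ and all $d\ge2$.

**Example.** Consider finding an entry of an $n\times n$ matrix that is no larger than its four neighbours. Both classical algorithms read $O(n)$ entries, and deterministic algorithms need $\Omega(n)$. Our formula shows that the optimal randomized algorithm reads $\Theta(n/(\log n)^{1/4})$ entries.

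**Roadmap to the paper.** Section 2 gives the model, Section 3 the results, and Section 4 earlier work. Section 5 outlines the proofs and Section 6 lists open questions. Appendices A–C contain the algorithms, and Appendices D and E the lower bounds.

## 2 Model

**Local search.** The grid has vertex set $[n]^d$, with $x$ and $y$ adjacent when $\|x-y\|_1=1$. A query at $x$ returns $f(x)$, for an unknown $f:[n]^d\to\mathbb R$. The task is to output a vertex with no neighbour of smaller value.

**Query complexity and rounds.** In each round an algorithm submits a batch of queries, chosen using only the answers from earlier rounds. Let $R_d(n,k)$ be the least worst-case expected number of queries of a randomized algorithm that uses at most $k$ rounds and succeeds with probability at least $2/3$ on every input.

**Conventions.** Logarithms have base 2 unless marked otherwise. All implicit constants depend only on $d$, and $n$ is sufficiently large in terms of $d$.

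Our algorithms break ties lexicographically, so in their analysis we take $f$ to be injective. The *rank* of $x$ is the number of vertices $y$ with $f(y)\le f(x)$. The *descent path* of $x$ moves to the lowest neighbour until it reaches a local minimum.

We write $e_i=(d^i-1)/(d-1)$, so that
$$e_0=0,\qquad e_{i+1}=de_i+1,\qquad d-1+\frac1{e_k}=\frac{d^{k+1}-d^k}{d^k-1}.$$

## 3 Our Results

Define
$$k_0=\lceil\log_d\log n\rceil,\qquad \kappa=\min\bigl\{\max\{k-k_0,2\},\,n^{d/2}\bigr\},\qquad 
\phi_d(t)=\begin{cases}(\log t)^{1/4}&d=2,\\ t^{1-2/d}&d\ge3.\end{cases}$$

**Theorem 1** (Local search, any number of rounds). *Fix $d\ge2$. Uniformly over all $k\ge1$,*
$$R_d(n,k)=\Theta\!\left(\frac{n^{\frac{d^{k+1}-d^k}{d^k-1}}}{\phi_d(\kappa)}\right).$$

The first $k_0$ rounds bring the complexity down to $\Theta(n^{d-1})$, and the remaining rounds save a factor of $\phi_d(\kappa)$. For constant $k$ we recover Theorem 1 of [5]. The next statement sharpens their Theorem 2.

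**Corollary 2** (Polynomial rounds). *Let $k=n^\alpha$ for a constant $\alpha\in(0,d/2)$. Then $R_d(n,k)=\Theta\bigl(n^{d-1-\frac{d-2}{d}\alpha}\bigr)$ for every $d\ge3$, and $R_2(n,k)=\Theta\bigl(n/(\log n)^{1/4}\bigr)$.*

**Corollary 3** (Fully adaptive). *With no round limit, the randomized query complexity is $\Theta\bigl(n/(\log n)^{1/4}\bigr)$ for $d=2$ and $\Theta(n^{d/2})$ for every $d\ge3$.*

The table compares these results with earlier bounds.

| Setting | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $d=2$, $k=n^\alpha$ or unlimited | $n^{1-o(1)}$ [12]; see also [7] | $O(n)$ [2, 11] | $\Theta(n/(\log n)^{1/4})$ |
| $d=3$, $k=n^\alpha$ | $\Omega(n^{2-2\alpha/3})$ [5], $\widetilde\Omega(n^{3/2})$ [13] | $O(n^{2-\alpha/3})$ [5] | $\Theta(n^{2-\alpha/3})$ |
| $d=4$, $k=n^\alpha$ | $\Omega(n^{3-\alpha/2}/\log n)$ [5] | $O(n^{3-\alpha/2})$ [5] | $\Theta(n^{3-\alpha/2})$ |

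The numerator in Theorem 1 is achieved deterministically (Lemma 4). Together with the known deterministic bound $\Omega(n^{d-1})$ [3, 10], this shows that the numerator is the deterministic complexity for every $k$. So $\phi_d(\kappa)$ measures the benefit of randomness.

## 4 Related Work

**Query complexity of local search.** Aaronson [1] introduced the relational adversary method for this problem. Zhang [13] used it to prove $\Omega(n^{d/2})$ for $d\ge4$, with part of the grid serving as a clock for a random walk. We use a clock as well. For $d=3$, Zhang's preprint states $\Omega(n^{3/2}/\sqrt{\log n})$, which [5] quotes without the logarithm. Sun and Yao [12] proved $\Omega(n^{1-\delta})$ in the plane for every $\delta>0$. Zhang also gave an algorithm that encloses a low-rank vertex by a sphere of random radius, an idea related to our randomly shifted walls.

**Parallel complexity.** The closest work is that of Brânzei and Li [5], from which we take three ideas:

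- nested subdivision as an algorithm for few rounds;
- shrinking staircases as hard inputs for few rounds;
- giving the algorithm one free piece of the path per round, and bounding its savings through its runs on prefixes of the path.

Appendices A and D adapt these ideas so that the constants do not depend on $k$. Later work treats rounds on general graphs [6] and for stationary points [14].

**Unpredictable paths and flatness.** Benjamini, Pemantle and Peres [4] constructed walks that are harder to predict than simple random walk. Our slopes are sums of independent variables refreshed at different time scales, following Häggström and Mossel [8]. Bubeck and Mikulincer [7] used unpredictable walks to prove a randomized lower bound for stationary points in the plane, tight up to polylogarithmic factors.

Jones [9] proved that a connected planar set of finite length is nearly straight at most locations and scales. We know of no earlier use of his theorem in local search.

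## 5 Local Search

This section is an informal guide to the appendices.

### 5.1 Upper bound overview

**From rounds to sequential search.** Cut the grid into randomly shifted blocks of side $\ell$, and give each block the least value on its boundary. Evaluating a block takes one round. The shift divides the rank of a warm start by about $\ell$, since each vertex is unlikely to lie on a boundary. We can therefore run any sequential descent procedure on the blocks. For $d\ge3$, steepest descent is enough.

**Faster descent in the plane.** From a vertex of rank $T$, all descent paths lie in a set of $T$ vertices. By Jones's theorem, at a typical scale $r$ the large components of this set lie locally in strips of width about $r/\sqrt{\log T}$. We can then advance by distance $r$ while querying only a short window around the line through our last two positions. Small components may mislead this search, but they contain local minima, which occasional short descents will find.

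The total cost is $O(T/\sqrt{\log T})$. A start of rank $T$ costs about $n^2/T$ samples, and balancing the two terms gives $n/(\log n)^{1/4}$.

### 5.2 Lower bound overview

**Choice of walk.** The only local minimum is the end of a random walk. Its first coordinate is a clock. The slope of the other coordinates is perturbed independently at every dyadic scale, and the largest scale mixes the walk within one sweep of the grid. A shrinking staircase at the end costs the algorithm about $k_0$ more rounds.

**Measuring the progress.** In the plane we use $J$ scales with perturbations of size $J^{-1/2}$. The slope is then usually bounded, but it is sometimes large, and steep pieces are easier to hit. We compensate by giving less weight to progress made where the walk is steep.

## 6 Discussion

We have not optimized the dependence on $d$, and the trade-off in growing dimension remains open. Our planar algorithm relies on Euclidean geometry. It would be interesting to know whether a randomized algorithm can find a local minimum with $o(\sqrt N)$ queries on every $N$-vertex planar graph of bounded degree.

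## References

[1] S. Aaronson. Lower bounds for local search by quantum arguments. *SIAM J. Comput.* 35 (2006).

[2] D. Aldous. Minimization algorithms and random walk on the $d$-cube. *Ann. Probab.* 11 (1983).

[3] I. Althöfer and K.-U. Koschnick. On the deterministic complexity of searching local maxima. *Discrete Appl. Math.* 43 (1993).

[4] I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. *Ann. Probab.* 26 (1998).

[5] S. Brânzei and J. Li. The query complexity of local search and Brouwer in rounds. COLT 2022; arXiv:2101.00061.

[6] S. Brânzei, I. Panageas and D. Paparas. The query complexity of local search in rounds on general graphs. arXiv:2601.13266.

[7] S. Bubeck and D. Mikulincer. How to trap a gradient flow. COLT 2020; arXiv:2001.02968.

[8] O. Häggström and E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. *Ann. Probab.* 26 (1998).

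[9] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102 (1990).

[10] D. C. Llewellyn and C. A. Tovey. Dividing and conquering the square. *Discrete Appl. Math.* 43 (1993).

[11] D. C. Llewellyn, C. Tovey and M. Trick. Local optimization on graphs. *Discrete Appl. Math.* 23 (1989).

[12] X. Sun and A. C.-C. Yao. On the quantum query complexity of local search in two and three dimensions. *Algorithmica* 55 (2009).

[13] S. Zhang. Tight bounds for randomized and quantum local search. *SIAM J. Comput.* 39 (2009); preprint arXiv:quant-ph/0603034.

[14] H. Zhou, A. Han, A. Takeda and M. Sugiyama. The adaptive complexity of finding a stationary point. arXiv:2505.09045.

## Appendix A. Algorithm for Local Search in Few Rounds

**Notation.** A *box* is a product of integer intervals. Its *boundary* consists of the vertices having some coordinate at an end of the corresponding interval. A *trap* is a pair $(C,x)$, where $C$ is a box in the grid, $x\in C$, and $f(x)<f(y)$ for every vertex $y\notin C$ adjacent to $C$. The whole grid forms a trap with any vertex.

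**Lemma 4.** *Given a trap whose sides are at most $b$, a deterministic algorithm finds a local minimum in $k$ rounds with $O(b^{d-1+1/e_k})$ queries. For $k=k_0$ and $b\le n$ this is $O(b^{d-1})$.*

*Proof.* Round $b$ up to a power of two, and let $B$ be the least power of two with $B^{e_k}\ge b$. Put
$$b_i=\max\{1,\,2^{-i}B^{-e_i}b\},$$
so that $b_0=b$ and $b_k=1$.

Before round $i$ we hold a trap $(C,x)$ with sides at most $b_{i-1}$. If $b_{i-1}=1$, then $x$ is a local minimum. Otherwise, partition $C$ into at most $(b_{i-1}/b_i)^d$ boxes with sides at most $b_i$ and query their boundaries. In round 1, also query $x$.

Let $x'$ be the lowest among $x$ and these vertices, and let $C'$ be its box. An outside neighbour of $C'$ either lies outside $C$ or has just been queried. In both cases its value exceeds $f(x')$, so $(C',x')$ is a trap.

Round $i$ queries at most
$$2d\,b_{i-1}^d/b_i\le 2d\,2^{i-d(i-1)}Bb^{d-1}\le 2d\,2^{2-i}Bb^{d-1}$$
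boundary vertices. The sum over $i$ is $O(Bb^{d-1})$, and $B\le2b^{1/e_k}$. Finally, $e_{k_0}\ge d^{k_0-1}\ge(\log n)/d$, so $n^{1/e_{k_0}}\le2^d$. ∎

## Appendix B. Algorithm for Local Search in Many Rounds

Call a function $g\ge1$ a *descent bound* in dimension $d$ if, for each integer $T\ge2$, there is a sequential randomized procedure with the following properties. On any $d$-dimensional box it makes at most $g(T)$ queries. If its start vertex has rank at most $T$, it returns a local minimum with probability at least $9/10$.

Steepest descent gives $g(T)=2dT+1$. Appendix C proves the following improvement.

**Theorem 5** (Planar descent). *In dimension two there is a descent bound $g(T)=O(T/\sqrt{\log T})$.*

**Lemma 6.** *Let $g$ be a descent bound, and let $T\ge2$ and $1\le\ell\le n$ be integers. Local search can be solved with probability at least $4/5$ using at most $g(T)+k_0+2$ rounds and*
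$$O\!\left(\frac{n^d}{\ell T}+\ell^{d-1}g(T)\right)$$
*queries.*

*Proof.* The algorithm has four steps.

1. Query $t=\lceil20dn^d/(\ell T)\rceil$ independent uniform vertices. Let $x_0$ be the lowest.
2. Tile $\mathbb Z^d$ by cubes of side $\ell$, with a uniformly random shift. Let $W$ be the union of their boundaries. The nonempty intersections of the cubes with the grid are called *blocks*. Under adjacency, the blocks themselves form a box.
3. For a block $C$, let $F(C)$ be the minimum of $f$ on $C\cap(W\cup\{x_0\})$. This set is nonempty because $\ell\le n$. Run the descent procedure on $F$, starting at the block $C_0$ that contains $x_0$.
4. For the returned block $C$, find the vertex $x$ attaining $F(C)$. Apply Lemma 4 to $(C,x)$ with $k_0$ rounds.

One evaluation of $F$ takes one round and at most $2d\ell^{d-1}$ queries. This gives the stated costs.

The expected number of vertices lower than $x_0$ is $\sum_{j=1}^{n^d}(1-j/n^d)^t\le n^d/t$. Each of them belongs to $W$ with probability at most $2d/\ell$. Every block $C$ with $F(C)<F(C_0)$ contains such a vertex of $W$, so the expected number of these blocks is at most $T/10$. By Markov's inequality, $C_0$ has rank at most $T$ with probability at least $9/10$.

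Hence step 3 returns a local minimum $C$ of $F$ with probability at least $4/5$. Every outside neighbour $y$ of $C$ lies in $W$ and in an adjacent block, so $f(y)>F(C)$. Thus $(C,x)$ is a trap, and step 4 succeeds. ∎

*Proof of the upper bound in Theorem 1.* Use Theorem 5 if $d=2$ and steepest descent otherwise. In both cases $g(T)\le c_1T$ for a constant $c_1$. Let $T=\lfloor\kappa/(c_1+2)\rfloor$.

If $T<2$, then $\kappa=O(1)$ and Lemma 4 on the whole grid suffices. Otherwise $T=\Theta(\kappa)$, $T\le n^{d/2}$ and $g(T)+k_0+2\le k$. Apply Lemma 6 with
$$\ell=\begin{cases}\lceil n(\log T)^{1/4}/T\rceil&d=2,\\ \lceil n/T^{2/d}\rceil&d\ge3.\end{cases}$$
The quantity inside the ceiling lies in $[1,n]$. Both terms in Lemma 6 are then $O(n^{d-1}/\phi_d(T))$, as required. ∎

## Appendix C. Algorithm for Descent in the Plane

### C.1 Notation and flatness

A *dyadic square* is a set $D=[ar,(a+1)r)\times[br,(b+1)r)$, where $a,b\in\mathbb Z$ and $r=2^j$ for some $j\in\mathbb Z$. Let $3D$ be the closed concentric square of side $3r$. Let $D^+$ be the dyadic square of side $2r$ containing $D$.

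For $\Gamma\subset\mathbb R^2$, let $w_\Gamma(D)$ be the least width of an infinite strip containing $\Gamma\cap3D$. It is zero if this intersection is empty.

**Theorem 7** (Jones [9]). *There is an absolute constant $C$ such that every compact connected set $\Gamma\subset\mathbb R^2$ satisfies*
$$\sum_{D\text{ dyadic}}\frac{w_\Gamma(D)^2}{\operatorname{side}(D)}\le C\operatorname{length}(\Gamma),$$
*where length is one-dimensional Hausdorff measure.*

We apply this only to finite unions of segments.

**Lemma 8.** *Let $J\ge1$. Suppose $S\subset\mathbb Z^2$ has at most $T$ vertices and each of its connected components has at least $2^J$ vertices. Let $\mathcal D_j$ be the set of dyadic squares of side $2^j$ that meet $S$. Then*
$$\sum_{j=1}^J\sum_{D\in\mathcal D_j}\bigl(w_S(D^+)+1\bigr)=O(T\sqrt J).$$

*Proof.* A component with $v$ vertices is covered by a walk of length less than $2v$. For $j\le J$, cut this walk into at most $3v/2^j$ pieces of length at most $2^j$. Each piece meets at most four dyadic squares of side $2^j$. Therefore
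$$|\mathcal D_j|\le12T/2^j.\tag{1}$$

Draw a spanning tree of each component using unit segments. This gives at most $T/2^J$ connected sets. While two of the sets are within distance $9\cdot2^J$, merge them by adding a shortest connecting segment. The resulting compact connected sets $\Gamma_1,\Gamma_2,\dots$ contain $S$ and have total length at most $10T$.

For $D\in\mathcal D_j$ with $j\le J$, the square $3D^+$ has diameter less than $9\cdot2^J$, so it meets only one $\Gamma_i$. For this $i$ we have $w_S(D^+)\le w_{\Gamma_i}(D^+)$. Each square $D^+$ arises from at most four squares $D$. Applying Theorem 7 to each $\Gamma_i$ gives
$$\sum_{j=1}^J\sum_{D\in\mathcal D_j}w_S(D^+)^2/2^j=O(T).$$

By (1), $\sum_{j=1}^J\sum_{D\in\mathcal D_j}2^j\le12TJ$. Cauchy–Schwarz now bounds the sum of the widths by $O(T\sqrt J)$. Also by (1), the number of terms is at most $12T$. ∎

### C.2 The procedure

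For $T<16$ use steepest descent. Otherwise set
$$J=\lfloor(\log T)/4\rfloor,\qquad \rho=16\cdot4^J.$$
Choose $j\in\{1,\dots,J\}$ uniformly and put $r=2^j$.

A *cell* is a dyadic square of side $r$. The *fence* of a cell $D$ is the set of vertices of the input box on the boundary of $3D$. A fence has at most $12r$ vertices, and $3D$ contains $(3r+1)^2\le\rho$ lattice points. Each vertex of $D$ is at distance between $r$ and $2r$ from each of the four lines bounding $3D$.

Let $x_0$ be the start vertex, and query it. The procedure keeps a current vertex $x$, a previous point $x'$ and a counter $u(D)$ for each cell. Initially $x=x_0$, $x'=x_0+(1,0)$ and all counters equal 1. Answers are stored, so no vertex is queried twice. Repeat the following steps.

1. **Probe.** Let $D$ be the cell containing $x$. Query the $u(D)$ vertices of its fence nearest to the line through $x'$ and $x$, or the whole fence if it has fewer vertices. Double $u(D)$.
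2. **Move.** If the lowest of these vertices, $y$, has $f(y)<f(x)$, set $(x',x)\leftarrow(x,y)$. After such a move, perform an *audit* with probability $1/\rho$. The audit examines the first $\rho$ vertices of the descent path of $y$. If it finds a local minimum, output it and halt. Otherwise the state is unchanged.
3. **Finish.** If there was no move and the probe covered the whole fence, follow the descent path of $x$, output its end and halt.

The procedure terminates, since each iteration either lowers $f(x)$ or enlarges the next probe at the same vertex. Its output is always a local minimum. In step 3 the descent cannot reach the fence, so that step costs at most $4\rho$ queries.

### C.3 Analysis

Suppose $x_0$ has rank at most $T$. Let $S$ be the union of those components of $\{v:f(v)\le f(x_0)\}$ that have more than $\rho$ vertices. This set does not depend on $j$ and satisfies the hypotheses of Lemma 8.

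Call a vertex *deep* if its descent path has more than $\rho$ vertices, and *shallow* otherwise. Let $x_0,x_1,\dots$ be the successive current vertices. If $x_i$ is deep, its whole descent path lies in $S$.

A probe made at $x_i$ is *clean* if $i\ge1$ and both $x_{i-1}$ and $x_i$ are deep. Put $U(D)=288\,w_S(D^+)+4$.

**Lemma 9.** *After a clean probe in $D$ made with $u(D)\ge U(D)$, there is no further clean probe in $D$.*

*Proof.* Write $w=w_S(D^+)$. The points $x$, $x'$ and the fence all lie within $\ell_\infty$-distance $2r$ of $x$. So they lie in $3D^+$, and their pairwise Euclidean distances are less than $6r$. If three of them lie in a strip of width $h$, their triangle fits in an $h\times6r$ rectangle and has area at most $3hr$.

Let $y$ be a fence vertex in $S$. The points $x',x,y$ all belong to $S$, so their triangle has area at most $3wr$. Since $\|x-x'\|_2\ge r$, the vertex $y$ is within distance $6w$ of the line through $x'$ and $x$.

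Next let $y,z$ be any two vertices on one side of the fence, both within distance $6w$ of this line. The triangle $xyz$ lies in a strip of width $12w$, so its area is at most $36wr$. Its area is also at least $r\|y-z\|_2/2$. Thus $\|y-z\|_2\le72w$, and at most $4(72w+1)=U(D)$ fence vertices are within distance $6w$ of the line.

The probe therefore covers every fence vertex in $S$. From then on, the current value is at most the value of each such vertex.

Suppose a later current vertex in $D$ were deep. Its descent path has more than $\rho$ vertices, so it leaves $3D$. It then meets the fence at a strictly lower vertex of $S$, a contradiction. ∎

*Proof of Theorem 5.* Let $P$ be the number of distinct vertices covered by probes. We split the probed cells into two classes.

*Cells in which every probe is clean.* Such a cell $D$ meets $S$. By Lemma 9, every probe in it except the last has $u(D)<U(D)$. Since the counter doubles, these probes cover at most $4U(D)$ vertices in total.

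*Cells with a probe that is not clean.* Let $\sigma$ be the number of shallow vertices among $x_1,x_2,\dots$. There are at most $2\sigma+2$ such cells, and each contributes at most $12r$ to $P$. Every move to a shallow vertex ends the procedure with probability $1/\rho$, so $\mathbb E[\sigma\mid j]\le\rho$.

Averaging over $j$ and using Lemma 8,
$$\mathbb E P\le\frac1J\sum_{j=1}^J\sum_{D\in\mathcal D_j}4U(D)+12\cdot2^J(2\rho+2)=O\bigl(T/\sqrt J+T^{3/4}\bigr).$$

There are at most $P$ moves, because they lead to distinct probed vertices. Each move tosses a fresh coin, and an audit costs at most $4\rho$ queries. So the audits cost at most $4\,\mathbb EP$ in expectation.

The expected total is at most $5\,\mathbb EP+4\rho+1=O(T/\sqrt{\log T})$. Stop the procedure when it exceeds ten times this $O(T/\sqrt{\log T})$ bound. By Markov's inequality it still succeeds with probability at least $9/10$. ∎

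## Appendix D. Randomized Lower Bound for Local Search in Few Rounds

Stopping a randomized algorithm after ten times its worst-case expected cost leaves a success probability above $1/2$. For any input distribution we can then fix its coins. It therefore suffices to bound $Q$ from below under the following assumption.

**Assumption (A).** *For every input distribution, some deterministic algorithm with at most $k$ rounds and at most $Q$ queries succeeds with probability greater than $1/2$.*

### D.1 Notation and definitions

**Folding.** Let $m$ be the largest power of two with $m\le n$. Map $\mathbb Z^d$ to $[n]^d$ by applying $z\mapsto1+\operatorname{dist}(z,m\mathbb Z)$ to each coordinate. This map preserves adjacency. The preimage of a coordinate value consists of at most two residue classes modulo $m$, which have the same parity.

**Value function.** Take a lattice walk from the origin, and let $v_0=\mathbf 1,v_1,\dots$ be its folded image. Define
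$$f(y)=\begin{cases}-\max\{t:v_t=y\}&\text{if $y$ is visited},\\ \|y-\mathbf 1\|_1&\text{otherwise}.\end{cases}$$
An unvisited vertex has a lower neighbour in the direction of $\mathbf 1$. A visited vertex other than the end has a lower neighbour that follows its last visit. So the end of the walk is the only local minimum.

Our walks are random and are divided into consecutive *legs* $1,\dots,N$, each including both its endpoints. They come with a filtration $(\mathcal F_s)$ such that $\mathcal F_s$ determines the first $s$ legs. Let $\tau(y)$ be the index of the last leg whose image contains $y$, or $0$ if there is none. Define $f_s$ and $\tau_s$ in the same way from the first $s$ legs alone.

**Staircases.** Let $b$ and $B$ be powers of two with $2\le b\le m$ and $B\ge4$. Let $p\ge0$ be an integer with $B^{e_p}\le b$. For $0\le i\le p$ put $b_i=2^iB^{-e_i}b$. These are powers of two satisfying
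$$b_p\ge2,\qquad b_{i+1}\le b_i/2,\qquad \frac{b_{i+1}}{b_i^d}\le\frac{2^{1-i}}{Bb^{d-1}}.\tag{2}$$

A *$(b,B,p)$-staircase* has $p+1$ legs. Their displacements are independent and uniform in $\{0,\dots,b_i-1\}^d$, for $i=0,\dots,p$. Each leg moves along the coordinate axes in order, starting with the first.

Every walk below consists of $K\ge0$ initial legs followed by an independent staircase. Thus $N=K+p+1$. For $s>K$, the $\sigma$-field $\mathcal F_s$ adds the displacement of leg $s$ to $\mathcal F_{s-1}$.

### D.2 Measuring the progress

Fix a deterministic algorithm that makes at most $q$ queries per round. Let $Y_i$ be its batch in round $i$ on input $f$. Its *frontier* is the strictly increasing sequence
$$s_0=0,\qquad s_i=\max\Bigl\{s_{i-1}+1,\ \max_{y\in Y_i}\tau(y)\Bigr\}.$$

**Lemma 10.**

1. *For $0\le s<N$ there is an $\mathcal F_s$-measurable set $Z_s$ of at most $q$ vertices such that, whenever $s_i=s$, the next batch (if there is one) is $Z_s$.*
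2. *The success probability is at most $1/4+\Pr[\text{the frontier reaches }N]$.*

*Proof.* Run the algorithm on $f_s$ and compute its frontier using $\tau_s$. Let $Z_s$ be the batch submitted just after that frontier equals $s$, or the empty set if there is no such batch. This set is $\mathcal F_s$-measurable.

Suppose the true frontier satisfies $s_i\le s$. Every $y$ queried in the first $i$ rounds has $\tau(y)\le s$, and so $f(y)=f_s(y)$ and $\tau(y)=\tau_s(y)$. By induction on the rounds, the two runs have the same queries, answers and frontiers through round $i$. This proves part 1.

It also shows that if the frontier never reaches $N$, the output equals the output on $f_{N-1}$. That output is $\mathcal F_{N-1}$-measurable. Given $\mathcal F_{N-1}$, the coordinates of the end of the walk have independent uniform parities, since $b_p$ is even. So that output is correct with probability at most $2^{-d}\le1/4$. ∎

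A *shortcut* is a pair $(s,y)$ with $y\in Z_s$ and $\tau(y)\ge\max\{s,K\}+2$.

**Lemma 11.** *The probability that a shortcut exists is at most $2^{d+2}d\,(K+2)\,q/(Bb^{d-1})$.*

*Proof.* Condition on $\mathcal F_s$, fix $y\in Z_s$, and let $i=\max\{s,K\}-K$. We may assume $i<p$.

The legs numbered $K+i+2$ and higher contain at most $2db_{i+1}$ lattice points. Condition also on everything except the displacement of leg $K+i+1$. Each of these points is then uniform in a cube of side $b_i\le m$, and folds to $y$ with probability at most $(2/b_i)^d$.

By (2), the pair $(s,y)$ is a shortcut with probability at most $2^{d+2}d\,2^{-i}/(Bb^{d-1})$. The value $i=0$ arises from $K+1$ choices of $s$, and each other value from one choice. Summing over $s$ and $y$ proves the lemma. ∎

*Proof of the lower bound in Theorem 1 when $m^{1/e_k}\ge4$.* Take $K=0$, $b=m$, $p=k$ and $q=Q$. Let $B$ be the largest power of two with $B\le m^{1/e_k}$.

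If there is no shortcut, the frontier advances by exactly one per round and never reaches $N=k+1$. Assumption (A) and Lemmas 10 and 11 give
$$\frac12<\frac14+\frac{2^{d+3}d\,Q}{Bm^{d-1}}.$$
Hence $Q=\Omega(n^{d-1+1/e_k})$. This suffices because $\phi_d(\kappa)\ge1$. ∎

In the remaining case $n^{1/e_k}<8$. It is then enough to prove $Q=\Omega(n^{d-1}/\phi_d(\kappa))$, which we do next.

## Appendix E. Randomized Lower Bound for Local Search in Many Rounds

### E.1 The random walk

Let $J\ge1$ be an integer with $\ell=m/2^J\ge2$. Set $a_J=1$, and for $0\le j<J$ set
$$a_j=\begin{cases}J^{-1/2}&d=2,\\2^{-j/2}&d\ge3.\end{cases}$$
Define
$$\lambda=(a_0\ell)^{d-1},\qquad K=\bigl\lceil2^{dJ/2}a_0^{-(d-1)/2}\bigr\rceil\ge2^J.$$
Substituting these values gives
$$\frac{2^j}{(a_j2^j\ell)^{d-1}}\le\frac1\lambda\quad(j<J),\qquad \frac{K^2}{2^Jm^{d-1}}\le\frac4\lambda,\tag{3}$$
and
$$K\lambda=\Theta\bigl(n^{d-1}/\phi_d(K)\bigr).\tag{4}$$

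An *interval of level $j$*, for $0\le j\le J$, is a set $\{(i-1)2^j+1,\dots,i2^j\}$ with $i\ge1$. For each such interval $I$, independently choose $\xi_I$ uniformly from the real cube $[-a_j,a_j]^{d-1}$. Define slopes and positions by
$$V_s=\sum_{I\ni s}\xi_I,\qquad X_0=0,\qquad X_t=X_{t-1}+V_{\lceil t/\ell\rceil}\quad(1\le t\le K\ell).$$

In step $t$ the walk goes from $(t-1,\lfloor X_{t-1}\rfloor)$ to $(t,\lfloor X_t\rfloor)$, moving along the coordinate axes in order. For $1\le s\le K$, leg $s$ consists of steps $(s-1)\ell+1,\dots,s\ell$. For $0\le s\le K$, let $\mathcal F_s$ be generated by the $\xi_I$ whose intervals meet $\{1,\dots,s\}$.

Call the first coordinate of a lattice point its *column*. If a point of leg $s\le K$ is in column $t$, its other coordinates are within $\ell_\infty$-distance $1+\|V_s\|_\infty$ of $X_t$.

Finally, append an $(\ell,B,p)$-staircase. Here $B$ is the least power of two with $B\ge K+2$, and $p$ is the largest integer with $B^{e_p}\le\ell$. By maximality of $p$,
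$$m=2^J\ell<B^{1+e_{p+1}}\le B^{d^{p+1}}.$$
Since $n<m^2$ and $B\le4K$, taking logarithms twice gives
$$p>k_0-3-\log\log(4K).\tag{5}$$

### E.2 Weights

For $1\le s\le K$, define
$$M_s=\max_{0\le j\le J}\Bigl\|\sum_{I\ni s,\ \operatorname{level}(I)\ge j}\xi_I\Bigr\|_\infty,\qquad \omega_s=\frac1{1+M_s}\le1.$$

**Lemma 12.**

1. *With probability at least $19/20$, $\sum_{s=1}^K\omega_s\ge K/120$.*
2. *If $0\le s<u<s'\le K$, then almost surely $\omega_u\cdot\mathbb E\bigl[(1+\|V_{s'}\|_\infty)^{d-1}\mid\mathcal F_s\bigr]\le6^{d-1}$.*

*Proof.* If $d\ge3$, then $\|V_s\|_\infty\le M_s\le\sum_ja_j\le5$. If $d=2$, the sums defining $M_s$ form a martingale as $j$ decreases, with final variance $\sum_ja_j^2/3=2/3$. Doob's $L^2$ inequality then gives $\mathbb EM_s\le2$.

In either case, Markov's inequality gives $\sum_s(1+M_s)\le120K$ with probability at least $19/20$. Part 1 follows from the Cauchy–Schwarz bound $\sum_s\omega_s\ge K^2/\sum_s(1+M_s)$.

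Part 2 is immediate for $d\ge3$. For $d=2$, write $V_{s'}=A+A'$, where $A$ is the sum over the intervals containing both $s$ and $s'$. Then $A$ is $\mathcal F_s$-measurable, while $A'$ is independent of $\mathcal F_s$ and has $\mathbb E|A'|\le1$. So the conditional expectation is at most $2+|A|$.

The intervals contributing to $A$, if any, are exactly those that contain $u$ and have level above some threshold. Hence $M_u\ge|A|$, and the product is at most $(2+|A|)/(1+|A|)\le2$. ∎

### E.3 Estimating the savings

For $0\le s<K$ and a vertex $y$, let $H_{s'}$ be the event that the image of leg $s'$ contains $y$. Put
$$G(s,y)=\sum_{s'=s+2}^{K+1}\mathbf 1[H_{s'}]\sum_{s<u<s'}\omega_u.$$
Unless $(s,y)$ is a shortcut, this bounds the weight skipped by querying $y$ when the frontier is $s$.

**Lemma 13.** *$\mathbb E[G(s,y)\mid\mathcal F_s]=O(1/\lambda)$.*

*Proof.* Leg $s'\le K+1$ uses only columns in $[(s'-1)\ell,s'\ell]$. At most two of these columns fold to $y_1$. Call $s'$ *relevant* if at least one does. Only relevant indices contribute to $G(s,y)$, and any $2^J$ consecutive indices include $O(1)$ relevant ones.

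Fix a relevant $s'\ge s+2$, and let $j\le J$ be largest with $2^{j+1}\le s'-s$. The set $\{s+1,\dots,s'-1\}$ has at least $2^{j+1}-1$ elements, so it contains an interval $I$ of level $j$. The variable $\xi_I$ is independent of $\mathcal F_s$ and does not occur in $V_{s'}$.

Put $h=a_j2^j\ell\le m$, and condition on all the random choices except $\xi_I$. For $(s'-1)\ell\le t\le K\ell$, the position $X_t$ is now uniform in a real cube of side $2h$. Within a real interval of length $2h\le2m$, the points within distance $\eta$ of two given residue classes modulo $m$ have measure at most $8\eta$. So, for any choice of two classes per coordinate,
$$\Pr[\text{each coordinate of $X_t$ is within $\eta$ of its classes}]\le(4\eta/h)^{d-1}.\tag{6}$$

We claim that the term of $G(s,y)$ indexed by $s'$ has expectation
$$O\bigl((s'-s)/h^{d-1}\bigr)\tag{7}$$
given $\mathcal F_s$.

*Case $s'\le K$.* Apply (6) with $\eta=1+\|V_{s'}\|_\infty$ to each of the at most two columns. This gives
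$$\Pr[H_{s'}\mid\mathcal F_s]\le2(4/h)^{d-1}\mu,\qquad\text{where }\mu=\mathbb E\bigl[(1+\|V_{s'}\|_\infty)^{d-1}\mid\mathcal F_s\bigr].$$
By Lemma 12, $\sum_{s<u<s'}\omega_u\le6^{d-1}(s'-s)/\mu$ almost surely. This upper bound is $\mathcal F_s$-measurable, so multiplying the two bounds proves (7).

*Case $s'=K+1$.* This leg is a translate, by $(K\ell,\lfloor X_{K\ell}\rfloor)$, of a path independent of all the $\xi$ variables. A given column contains at most one of its points, unless the leg ends in that column. That happens with probability at most $1/\ell$, and the column then contains at most $d\ell$ points.

So the columns folding to $y_1$ contain $O(1)$ points of the leg in expectation. Given the leg's displacement, each of them folds to $y$ with probability at most $(4/h)^{d-1}$, by (6) with $\eta=1$. Since all weights are at most 1, (7) follows.

It remains to sum (7) over the relevant indices.

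- If $j<J$, then $s'-s<2^{j+2}\le2^{J+1}$. There are $O(1)$ such relevant indices in total, and each contributes $O(1/\lambda)$ by (3).
- If $j=J$, then $h=m$. There are $O(K/2^J)$ such relevant indices, and each contributes $O(K/m^{d-1})$. Their total is $O(1/\lambda)$ by (3). ∎

**Lemma 14.** *There are constants $c\in(0,1)$ and $J_0$, depending only on $d$, with the following property. Suppose $J\ge J_0$ and $c\lambda\ge1$. Then a deterministic algorithm with at most $c\lambda$ queries per round and at most $k_0+K/300$ rounds succeeds on this distribution with probability at most $2/5$.*

*Proof.* Let
$$G=\sum_{s<K}\sum_{y\in Z_s}G(s,y).$$
Since $Z_s$ is $\mathcal F_s$-measurable, Lemma 13 gives $\mathbb EG=O(cK)$. Since $B\ge K+2$ and $\lambda\le\ell^{d-1}$, Lemma 11 bounds the probability of a shortcut by $O(c)$. Using also Lemma 12, we can choose $c$ so that each of the following holds with probability at least $19/20$:

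- there is no shortcut;
- $G\le K/240$;
- $\sum_s\omega_s\ge K/120$.

Suppose all three hold and the frontier reaches $N$. With no shortcut, the frontier takes each of the $p+1$ values $K+1,\dots,N$.

Any $u\in\{1,\dots,K\}$ that the frontier skips satisfies $s<u<\tau(y)\le K+1$ for some frontier value $s$ and some $y\in Z_s$. So the skipped indices have total weight at most $G$. The other indices in $\{1,\dots,K\}$ have total weight at least $K/240$, and hence there are at least $K/240$ of them.

Each round produces one frontier value. By (5), the number of rounds is at least
$$K/240+p+1>k_0+K/240-2-\log\log(4K).$$
For $J_0$ large enough this exceeds $k_0+K/300$, a contradiction.

Thus the frontier reaches $N$ with probability at most $3/20$. By Lemma 10, the success probability is at most $1/4+3/20=2/5$. ∎

### E.4 Choosing the number of scales

*Proof of the lower bound in Theorem 1, concluded.* Call $J$ *admissible* if $J\ge J_0$ and $c\lambda\ge1$. The second condition forces $\ell\ge2$, so the construction is defined. When $J$ increases by one, $K$ increases and $\lambda$ decreases, each by a bounded factor. For large $n$, the admissible values therefore form a nonempty interval starting at $J_0$.

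For an admissible $J$, take the algorithm provided by Assumption (A). Delete its empty rounds and split its batches into batches of size at most $\lfloor c\lambda\rfloor$. The result uses at most $\min\{k,Q\}+2Q/(c\lambda)$ rounds. By Lemma 14,
$$\min\{k,Q\}+\frac{2Q}{c\lambda}>k_0+\frac K{300}.\tag{8}$$

Let $k'=\max\{k-k_0,2\}$, and choose $J$ as follows.

- If some admissible $J$ has $K\ge600k'$, take the smallest such $J$. Then $K=O(k')$, and (8) gives $2Q/(c\lambda)>K/600$.
- Otherwise take the largest admissible $J$. Then $K<600k'$ and $\lambda=O(1)$, and (8) gives $3Q>K/300$.

In both cases $K=O(k')$ and $Q=\Omega(K\lambda)$.

Since $\lambda\ge1$, equation (4) implies $K\phi_d(K)=O(n^{d-1})$, and so $K=O(n^{d/2})$. Therefore $K=O(\kappa)$. Using (4) once more,
$$Q=\Omega\bigl(n^{d-1}/\phi_d(K)\bigr)=\Omega\bigl(n^{d-1}/\phi_d(\kappa)\bigr).$$
This completes the proof of Theorem 1. ∎
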